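\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}{Definition}

\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cR{\mathcal R}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Moment Measures with an Arbitrary Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a positive continuous weight $w$ and a convex function $\psi$ on $\RR^n$, $n\ge2$, we push forward $w(\psi)\,dx$ under $\nabla\psi$. For $w(t)=e^{-t}$, Cordero-Erausquin and Klartag proved that every centered, non-degenerate finite measure arises in this way from an essentially-continuous $\psi$, unique up to translation. We show that existence holds if and only if $\int^\infty t^{n-1}w(t)\,dt<\infty$. Under a mild condition on the tail of $w$, uniqueness holds if and only if $(\int_t^\infty w)^{-1/(n-1)}$ is convex. The weight need not be monotone, and the tail condition cannot be omitted when $n\ge3$. We also settle the existence problem for the image of $s_1(\psi)\,dx$ under $s_2(\psi)\nabla\psi$, and show that a bijection is possible only for constant $s_2$.
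\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how much of the moment measure theorem of Cordero-Erausquin and Klartag \cite{CK} depends on the exponential function. That theorem grew out of the work of Berman and Berndtsson \cite{BB} on toric K\"ahler-Einstein metrics. It states that
$$\psi\longmapsto(\nabla\psi)_\#\big(e^{-\psi}dx\big)$$
is a bijection from essentially-continuous convex functions with $0<\int e^{-\psi}<\infty$, modulo translations, onto the centered finite measures that are not supported in a hyperplane. In \cite[Section 5]{CK} it is proposed to study the push-forward of $s_1(\psi)\,dx$ under $s_2(\psi)\nabla\psi$ for general functions $s_1,s_2$. The main case turns out to be $s_2\equiv1$, and we begin with it.

\medskip
Throughout, $n\ge2$. A \emph{weight} is a continuous function $w:(-\infty,b)\to(0,\infty)$, where $b\le+\infty$, extended by zero to $[b,+\infty]$. After a shift of the variable we may assume that $b>1$. Set
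$$W(t)=\int_t^bw,\qquad H(t)=W(t)^{-1/(n-1)}\qquad(t<b),$$
and $W=0$ on $[b,+\infty]$. Let $\cC$ be the class of lower semi-continuous convex functions $\psi:\RR^n\to\RR\cup\{+\infty\}$ that tend to $+\infty$ at infinity and for which the interior $\Omega$ of $\{\psi<b\}$ is non-empty. When $b$ is finite the values above $b$ play no role, and uniqueness statements refer to $\min\{\psi,b\}$.

\begin{defi}
The $w$-moment measure $\mu_\psi$ of $\psi\in\cC$ is the push-forward of $w(\psi)\,dx$ under $\nabla\psi$. Its boundary measure $\nu_\psi$ is the push-forward to $S^{n-1}$ of $W(\psi)\,\cH^{n-1}|_{\partial\Omega}$ under the outer unit normal. We call $\psi$ essentially-continuous if $\cH^{n-1}(\partial\Omega\cap\{\psi<b\})=0$, that is, if $\nu_\psi=0$.
\end{defi}

For $b=+\infty$ this is the notion of essential continuity from \cite{CK}. If $\mu$ has density $g$, then $\mu_\psi=\mu$ is a weak form of the equation $g(\nabla\psi)\det D^2\psi=w(\psi)$.

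\begin{defi}
A pair of finite Borel measures, $\mu$ on $\RR^n$ and $\nu$ on $S^{n-1}$, is admissible if $\mu$ is non-zero and has finite first moments, $\int y\,d\mu+\int\theta\,d\nu=0$, and the two supports together span $\RR^n$. We call $\mu$ admissible if $(\mu,0)$ is.
\end{defi}

For $w=e^{-t}$, Santambrogio \cite{San} reproved the theorem of \cite{CK} by optimal transport, and Falah and Rotem \cite{FR} extended it to all admissible pairs. The powers $t^{-n-q}$ on $(0,\infty)$, with $q>1$, were studied by Klartag \cite{K}, by Huynh and Santambrogio \cite{HS} and by Li, Nguyen and Ye \cite{LNY}. Collins and Firester \cite{CF} treat a large class of weights with $b<\infty$. They assume that $\mu$ has a doubling density on a convex body, and obtain existence up to a multiplicative constant; for the weights $(b-t)^k$ and uniform $\mu$ they obtain existence and uniqueness. We look for conditions on $w$ that are both necessary and sufficient. The first one is
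\begin{equation}\label{I}
\int_0^bt^{n-1}w(t)\,dt<\infty .
\end{equation}

\begin{prop}\label{necessary}
If (\ref{I}) holds, then $(\mu_\psi,\nu_\psi)$ is admissible for every $\psi\in\cC$.
\end{prop}

The converse requires nothing more of the weight.

\begin{theo}[Existence]\label{existence}
If (\ref{I}) holds, then every admissible pair equals $(\mu_\psi,\nu_\psi)$ for some $\psi\in\cC$. In particular, every admissible measure is the $w$-moment measure of an essentially-continuous function in $\cC$. If (\ref{I}) fails, then no compactly supported admissible measure is.
\end{theo}

For uniqueness we use a \emph{tail condition}, which implies (\ref{I}). It asks for one of the following:
\begin{enumerate}
\item[(T1)] $\int_0^bt^nw(t)\,dt<\infty$;
\item[(T2)] $b=+\infty$, and $t^n(\log t)^pw(t)$ is eventually non-increasing for some $p>n$.
\end{enumerate}

\begin{theo}[Uniqueness]\label{uniqueness}
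Assume (T1) or (T2).
\begin{enumerate}
\item[(i)] The map $\psi\mapsto\mu_\psi$ is a bijection from the essentially-continuous functions in $\cC$, modulo translations, onto the admissible measures if and only if $H$ is convex.
\item[(ii)] The map $\psi\mapsto(\mu_\psi,\nu_\psi)$ is a bijection from $\cC$, modulo translations, onto the admissible pairs if and only if $H$ is strictly convex.
\end{enumerate}
The ``only if'' parts need only (\ref{I}).
\end{theo}

The choice $w=e^{-t}$ gives the main theorem of \cite{CK} and its extension in \cite{FR}. For a $C^1$ weight, the convexity of $H$ reads $-w'W\le\frac n{n-1}w^2$. By the one-dimensional Borell-Brascamp-Lieb inequality, $H$ is convex whenever $w^{-1/n}$ is. So the bijection in (i) holds for the non-monotone weights $e^{-t^2}$ and $(1+t^2)^{-\beta/2}$, $\beta>n$. For the decreasing weight $e^{-t}+e^{-6t}$, existence holds and uniqueness fails.

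When $w$ is decreasing, the convexity of $H$ is McCann's condition \cite{McC} for the displacement convexity of the energy whose pressure at density $w(t)$ is $W(t)$. For other weights there is no such energy, and we obtain solutions as saddle points.

\medskip
One would expect (\ref{I}) and the convexity of $H$ to suffice for uniqueness. This is false.

\begin{theo}\label{borderline}
Let $n\ge3$, and let $w(t)=t^{-n}(\log t)^{-p}$ for $t\ge e$ and $w(t)=w(e)$ for $t\le e$. For every $p>1$ this weight satisfies (\ref{I}) and $H$ is convex. If $p$ is close enough to $1$, then two finite convex functions in $\cC$ that are not translates of each other have the same $w$-moment measure.
\end{theo}

For these weights uniqueness holds when $p>n$, by Theorem \ref{uniqueness}. We do not know the critical $p$, nor whether a tail condition is needed when $n=2$. Our existence theorem also does not address weights with a pole at a finite left endpoint, such as those of \cite{K,HS,LNY}.

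Finally we return to two functions. Here $\cC$ is taken with $b=+\infty$.

\begin{theo}\label{two}
Let $s_1,s_2:\RR\to(0,\infty)$ be continuous, and let $F(t)=1+\int_0^ts_2$. Every admissible measure is of the form $(s_2(\psi)\nabla\psi)_\#(s_1(\psi)\,dx)$, with $\psi\in\cC$ essentially-continuous, if and only if
$$s_2\text{ is non-increasing}\qquad\text{and}\qquad\int_0^\infty F^{n-1}s_1s_2<\infty .$$
In that case, if $s_2$ is not constant, some admissible measure has two such representations that are not translates of each other.
\end{theo}

Section \ref{sec2} describes $\mu_\psi$ and $\nu_\psi$ through level sets. Section \ref{sec3} contains the inequality behind uniqueness. Theorems \ref{uniqueness} and \ref{existence} are proved in Section \ref{sec4}, Theorem \ref{borderline} in Section \ref{sec5}, and Theorem \ref{two} in Section \ref{sec6}. The letters $c,C$ denote positive constants that may change from line to line.

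\section{Basic properties of weighted moment measures}\label{sec2}

Let $B^n$ be the Euclidean unit ball and $\kappa$ its volume. For compact convex sets $K,L$ we write $h_L$ for the support function, $S_K$ for the surface area measure, and $S(K,L)=\int h_L\,dS_K$. This is $n$ times a mixed volume, so it is monotone and translation invariant in each argument \cite[Section 5.1]{Sch}. We have $S(K,K)=n|K|$, while $S(K,B^n)$ is the surface area of $K$, and $S(K,[0,\theta])$ is the volume of its projection along the unit vector $\theta$. With $K\ominus L=\{x\,;\,x+L\subseteq K\}$,
\begin{equation}\label{steiner}
|K+sB^n|\ge|K|+sS(K,B^n)+\kappa s^n\quad(s\ge0),\qquad|K\ominus L|\ge|K|-S(K,L).
\end{equation}
The first inequality comes from Steiner's formula. The second is due to Matheron \cite{Mat}, and was used for the functional Minkowski problem in \cite{FR}.

As in \cite{FR}, we merge $\mu_\psi$ and $\nu_\psi$ by passing to the epigraph $\cK\subset\RR^n\times\RR$ of $\psi$. Let $\Sigma$ be the closed lower hemisphere of $S^n$, with points $\xi=(\xi',\xi_{n+1})$. Functions on $\Sigma$ are extended $1$-homogeneously. The support function $h_\psi$ of $\cK$ is lower semi-continuous and bounded below on $\Sigma$, and $h_\psi(y,-1)=\psi^*(y)$ is the Legendre transform. Let $\sigma_\psi$ be the push-forward to $\Sigma$ of $w(t)\,\cH^n|_{\partial\cK}$ under the outer unit normal, where $t$ is the height. Put
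$$m=\min\psi,\qquad K_t=\{\psi\le t\},\qquad q(t,\theta)=\partial_th_{K_t}(\theta).$$
Note that $t\mapsto h_{K_t}(\theta)$ is continuous, concave and non-decreasing on $[m,\infty)$.

\begin{lemma}\label{levels}
For any weight, any $\psi\in\cC$ and any Borel function $g\ge0$ on $\Sigma$,
\begin{align}
\int g\,d\sigma_\psi&=\int g(y,-1)\,d\mu_\psi(y)+\int g(\theta,0)\,d\nu_\psi(\theta)\label{merge}\\
&=w(m)|K_m|\,g(0,-1)+\int_m^bw(t)\int g\big(\theta,-q(t,\theta)\big)\,dS_{K_t}(\theta)\,dt.\label{coarea}
\end{align}
\end{lemma}

\begin{proof}
Below height $b$, the set $\partial\cK$ consists of the graph of $\psi$ over $\Omega$ and a vertical part over $\partial\Omega$. This gives (\ref{merge}). The bottom $K_m\times\{m\}$ gives the first term of (\ref{coarea}). At almost every other boundary point $(x,t)$ the normal $\xi$ is unique, and $\theta=\xi'/|\xi'|$ is normal to $K_t$ at $x$. Every supergradient $q$ at $t$ of the concave function $h_{K_\cdot}(\theta)$ yields a normal $(\theta,-q)$ to $\cK$ at $(x,t)$. Hence $q(t,\theta)$ exists and $\xi/|\xi'|=(\theta,-q(t,\theta))$. The tangential gradient of the height has length $|\xi'|$, and the coarea formula gives (\ref{coarea}).
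\end{proof}

In particular, for a compact convex $L$ containing the origin,
\begin{equation}\label{mixed}
\int h_L(\xi')\,d\sigma_\psi=\int_m^bw(t)S(K_t,L)\,dt .
\end{equation}
From now on we assume (\ref{I}), unless we say otherwise. It implies that $H(t)/t\to\infty$ if $b=\infty$, and $H(t)\to\infty$ as $t\to b$ in any case. So $H'$ is unbounded near $b$. We shall use three functionals:
$$J(\psi)=\int W(\psi)=\int_m^bw(t)|K_t|\,dt,\qquad P(\psi)=\int|\xi'|\,d\sigma_\psi,\qquad N(\psi)=\int W(\psi)^{\frac n{n-1}}.$$
Only $J$ may be infinite. We write $\psi_k\to\psi$ if the epigraphs converge as closed sets and there is a common bound $\psi_k(x)\ge c|x|-C$. For $\psi\in\cC$ this implies that the minima converge, that $\psi_k\to\psi$ locally uniformly in $\Omega$, and that $W(\psi_k)\to W(\psi)$ almost everywhere.

\begin{lemma}\label{continuity}
Let $\psi\in\cC$. Then $\sigma_\psi$ is finite, and for $R$ close to $b$ the part of it that comes from heights $t\ge R$ has mass at most $C\int_R^bt^{n-1}w$. If $\psi_k\to\psi$ in $\cC$, then $\sigma_{\psi_k}\to\sigma_\psi$ weakly, $P(\psi_k)\to P(\psi)$ and $N(\psi_k)\to N(\psi)<\infty$.
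\end{lemma}

\begin{proof}
For $t$ close to $b$ we have $\diam K_t\le Ct$ and $0\le q\le\diam(K_t)/(t-m)\le C$. So (\ref{coarea}) gives the tail bound, uniformly along a convergent sequence. For $m<R<b$, the convex bodies $\cK_k\cap\{t\le R\}$ converge to $\cK\cap\{t\le R\}$. The image of the surface measure of a convex body under $X\mapsto(X,\text{normal at }X)$ is its top support measure, which is weakly continuous in the body \cite[Section 4.2]{Sch}. Multiplying $w$ by a continuous cut-off, we obtain $\sigma_{\psi_k}\to\sigma_\psi$. For $N$ we use dominated convergence, since $t^{n-1}W^{n/(n-1)}\le Ct^{n-2}W$ near $b$ and the latter function is integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{necessary}]
Clearly $\mu_\psi\ne0$. The finiteness assertions follow from Lemma \ref{continuity} and (\ref{merge}). Each $S_{K_t}$ with $t>m$ is centered and its support spans $\RR^n$, so (\ref{coarea}) gives the other two conditions.
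\end{proof}

We call $\psi\in\cC$ \emph{truncated} if its supremum on $\{\psi<\infty\}$ is less than $b$. Its domain is then compact, $h_\psi$ is bounded, and $J(\psi)<\infty$. An example is the function $\psi|_R$, for $m<R<b$, which equals $\psi$ on $K_R$ and $+\infty$ elsewhere. Its measure $\sigma$ is the part of $\sigma_\psi$ from heights below $R$, plus $W(R)S_{K_R}$ on the equator.

Let $\psi^{(s)}$ be the convex function with level sets $K_t+sB^n$ if $s\ge0$, and $K_t\ominus|s|B^n$ if $s<0$. For truncated $\psi$, we get from (\ref{steiner}) and (\ref{mixed}) that
\begin{equation}\label{parallel}
h_{\psi^{(s)}}\le h_\psi+s|\xi'|,\qquad J(\psi^{(s)})\ge J(\psi)+sP(\psi)+\kappa W(m)s_+^n .
\end{equation}

\section{A version of the Borell-Brascamp-Lieb inequality}\label{sec3}

By (\ref{parallel}), the functional $J$ lies above its tangent in the direction of parallel sets. We now show that, when $H$ is convex, it lies below its tangents on each level set of $N$. For affine $H$ this is the infinitesimal form of the extended Borell-Brascamp-Lieb inequality of Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin \cite{BCFGG}, and we follow their transport argument. We abbreviate $h_i=h_{\psi_i}$, $\sigma_i=\sigma_{\psi_i}$, and so on.

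Let $\psi_0,\psi_1$ be truncated, with $N(\psi_0)=N(\psi_1)$. The densities $g_i=H(\psi_i)^{-n}1_{\Omega_i}$ have the same mass. By Brenier's theorem \cite{Br} there is a convex function $\zeta$ on $\RR^n$, with gradient in $\overline{\Omega_1}$, such that $T=\nabla\zeta$ pushes $g_0$ forward to $g_1$. Let $D^2\zeta$ be the density of the absolutely continuous part of its distributional Hessian. McCann's change of variables formula \cite{McC} states that $g_0=g_1(T)\det D^2\zeta$ almost everywhere in $\Omega_0$. In other words,
\begin{equation}\label{jacobian}
\lambda:=\frac{H(\psi_1(T))}{H(\psi_0)}=(\det D^2\zeta)^{1/n}.
\end{equation}
By the arithmetic-geometric mean inequality, the distribution $\Delta\zeta-n\lambda$ is a non-negative measure on $\Omega_0$. Define $D(\psi_0,\psi_1)=D_1+D_2$, where
\begin{align*}
D_1&=\int_{\Omega_0}W(\psi_0)\,d(\Delta\zeta-n\lambda),\\
D_2&=(n-1)\int\Big[H(\psi_1(T))-H(\psi_0)-H'(\psi_0)\big(\psi_1(T)-\psi_0\big)\Big]g_0 .
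\end{align*}
Both terms are non-negative if $H$ is convex.

\begin{prop}\label{tangent}
For truncated $\psi_0,\psi_1$ with $N(\psi_0)=N(\psi_1)$,
$$J(\psi_1)-J(\psi_0)+D(\psi_0,\psi_1)\le\int(h_1-h_0)\,d\sigma_0 .$$
\end{prop}

\begin{proof}
Let $X$ be a smooth vector field, and let $\theta$ be the outer normal to $\Omega_0$. The divergence theorem on each level set and the coarea formula give
$$\int W(\psi_0)\operatorname{div}X=\int_{\Omega_0}X\cdot\nabla\psi_0\;w(\psi_0)+\int_{\partial\Omega_0}X\cdot\theta\;W(\psi_0)\,d\cH^{n-1}.$$
For $X(x)=x$ this reads
\begin{equation}\label{parts0}
nJ(\psi_0)=\int h_0\,d\sigma_0+\int\psi_0\,w(\psi_0).
\end{equation}
Next let $X$ be a mollification of $T$. It takes values in $\overline{\Omega_1}$, so $X\cdot\theta\le h_1(\theta,0)$. We pass to the limit, using lower semi-continuity on the left and dominated convergence on the right. Since $T\cdot\nabla\psi_0\le\psi_1(T)+\psi_1^*(\nabla\psi_0)$ and $\int W(\psi_0)\lambda=\int H(\psi_1(T))g_0=J(\psi_1)$, we obtain
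\begin{equation}\label{parts1}
nJ(\psi_1)+D_1\le\int h_1\,d\sigma_0+\int\psi_1(T)\,w(\psi_0).
\end{equation}
Finally, $w(\psi_0)=(n-1)H'(\psi_0)g_0$, and hence
$$\int\big(\psi_1(T)-\psi_0\big)w(\psi_0)=(n-1)\big(J(\psi_1)-J(\psi_0)\big)-D_2 .$$
It remains to subtract (\ref{parts0}) from (\ref{parts1}).
\end{proof}

Two solutions of our problem need not, a priori, have the same value of $N$, and $J$ may be infinite for both. The next proposition deals with these two difficulties. For truncated $A,B$ put
$$e(A,B)=\int(h_A-h_B)\,d(\sigma_A-\sigma_B).$$

\begin{prop}\label{rigidity}
Let $H$ be convex, and let $\psi_0,\psi_1\in\cC$ satisfy $\sigma_0=\sigma_1$. Suppose that there are truncated functions $A_k\to\psi_0$ and $B_k\to\psi_1$ with $\liminf e(A_k,B_k)\ge0$. If $H$ is strictly convex, or if $\psi_0,\psi_1$ are essentially-continuous, then $\psi_1$ is a translate of $\psi_0$.
\end{prop}

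\begin{proof}
By symmetry and passage to a subsequence, assume that $N(A_k)\ge N(B_k)$. Choose $s_k,r_k\ge0$ with $N(B_k^{(s_k)})=N(A_k)$ and $N(A_k^{(-r_k)})=N(B_k)$. Both sequences are bounded, because $N(B_k^{(s)})\ge cs^n$ and $A_k^{(-r)}(x)\ge c(|x|+r)-C$. Dropping the index $k$, Proposition \ref{tangent} gives
\begin{align*}
J(B^{(s)})-J(A)+D(A,B^{(s)})&\le\int(h_B-h_A)\,d\sigma_A+sP(A),\\
J(A^{(-r)})-J(B)&\le\int(h_A-h_B)\,d\sigma_B-rP(B).
\end{align*}
We add these inequalities and use (\ref{parallel}):
$$\kappa W(\min B)s^n+D(A,B^{(s)})\le-e(A,B)+(s+r)\big(P(A)-P(B)\big).$$
Since $P(\psi_0)=P(\psi_1)$, it follows that $s_k\to0$ and $D(A_k,B_k^{(s_k)})\to0$. In particular $B_k^{(s_k)}\to\psi_1$, and the corresponding densities converge to $g_0$ and $g_1$ in $L^1$.

Let $\zeta_k,\lambda_k$ be associated with the pair $A_k,B_k^{(s_k)}$. The gradients $\nabla\zeta_k$ are locally uniformly bounded in $\Omega_0$. Otherwise, by monotonicity, they would tend to infinity on sets of fixed positive mass, contradicting the tightness of the target densities. Along a subsequence, and after adding constants, $\zeta_k$ converges to a convex function $\zeta$ on $\Omega_0$. Then $\nabla\zeta_k\to T=\nabla\zeta$ almost everywhere, and $T$ pushes $g_0$ forward to $g_1$.

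Thus (\ref{jacobian}) holds in the limit and $\lambda_k\to\lambda$ almost everywhere. For compact $Q\subset\Omega_0$ we have $\int_Q\lambda_k^n\le|\partial\zeta_k(Q)|\le C$, so the convergence also holds in $L^1(Q)$. Since $D_1\to0$, we get $\Delta\zeta=n\lambda$ as distributions. The distributional Hessian of $\zeta$ is therefore absolutely continuous and equal to $\lambda\,\mathrm{Id}$. For $i\ne j$ we find $\partial_i\lambda=\partial_j\partial_{ij}\zeta=0$, so $\lambda$ is a positive constant and $T(x)=\lambda x+z$.

If $\lambda=1$, then $g_1(\cdot+z)=g_0$ almost everywhere, and we are done. Suppose that $\lambda\ne1$. Since $D_2\to0$, Fatou's lemma shows that $H$ is affine between $\psi_0(x)$ and $\psi_1(Tx)$ for almost every $x\in\Omega_0$. Equivalently, $H^{-1}$ is affine between $v$ and $\lambda v$, where $v=H(\psi_0(x))$. This is impossible if $H$ is strictly convex. If $\psi_0$ is essentially-continuous, then $\sup_{\Omega_0}\psi_0=b$, so these values $v$ are dense in a half-line. Then $H$ is affine near $b$, whereas $H'$ is unbounded there.
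\end{proof}

\section{Uniqueness and existence}\label{sec4}

Under (T1), plain truncation produces the functions required by Proposition \ref{rigidity}. Under (T2) we need truncated approximations that lose no mass at large heights.

\begin{lemma}\label{barrier}
Assume (T2) and let $\psi\in\cC$. There are truncated functions $\psi_\eps\ge\psi$ with $\psi_\eps\to\psi$ as $\eps\to0$, and numbers $\delta_\eps\to0$, such that
$$\sigma_{\psi_\eps}\ge\sigma_\psi-\delta_\eps\sigma',$$
where $\sigma'$ is the part of $\sigma_\psi$ that comes from a fixed bounded range of heights.
\end{lemma}

\begin{proof}
Condition (T2) survives a shift of the variable if we decrease $p$ slightly. So we may assume that $\min\psi=\psi(0)=1$. Let $\gamma=p/n-1$, and define a bounded increasing function $\Lambda$ on $[1,\infty)$ by
$$\log\Lambda(t)=\big(1+\eps(\log t)^\gamma\big)^{-1/\gamma}\log t,\qquad\text{so that}\qquad\Lambda'(t)=\frac{\Lambda(t)}t\Big(\frac{\log\Lambda(t)}{\log t}\Big)^{p/n}.$$
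The second factor of $\Lambda'$ decreases from the value $1$. Hence $\Lambda'\le\Lambda/t$, the first factor decreases too, and $\Lambda$ is concave. By (T2) there is a $t_1$ such that, for all small $\eps$,
\begin{equation}\label{gain}
\Lambda'(t)^nw(\Lambda(t))\ge w(t)\qquad(t\ge t_1).
\end{equation}
On $[1,t_1]$ the ratio of the two sides tends uniformly to $1$.

Consider the Minkowski combinations
$$K^\eps_{\Lambda(t)}=\Lambda'(t)K_t+\int_1^t|\Lambda''(z)|K_z\,dz .$$
Their support functions equal $h_{K_1}(\theta)+\int_1^t\Lambda'(z)q(z,\theta)\,dz$. The derivative with respect to the level $\Lambda(t)$ is $q(t,\theta)$, which is non-negative, non-increasing, and at most $q(\Lambda(t),\theta)$. So these are the level sets of a truncated convex function $\psi_\eps\ge\psi$, whose domain is the closure of their union. As $K^\eps_t\supseteq\Lambda'(t)K_t$, we have $\psi_\eps\to\psi$. Mixed area measures are non-negative, so the surface area measure of $K^\eps_{\Lambda(t)}$ is at least $\Lambda'(t)^{n-1}S_{K_t}$. We change variables in (\ref{coarea}) and apply (\ref{gain}).
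\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Surjectivity is Theorem \ref{existence}, whose proof below is independent of this one. We examine injectivity.

\medskip\noindent\emph{Necessity.} For $m<b$ and $q>0$ let $r=w(m)^{-1/n}$ and $\psi(x)=m+(|x|-r)_+/q$. Then $\mu_\psi$ is $\kappa\delta_0$ plus a uniform measure on the sphere of radius $1/q$, of mass $n\kappa q\,\Phi_q(m)$, where
$$\Phi_q(m)=\int_m^bw(t)\big(w(m)^{-1/n}+q(t-m)\big)^{n-1}dt .$$
As $q\to0$ this tends to $\Phi_0(m)=((n-1)H'(m))^{-(n-1)/n}$. Suppose that $H$ is not convex. Since $H'$ is unbounded near $b$, there are $m_1<m_2<m_3$ with $\Phi_0(m_2)>\max\{\Phi_0(m_1),\Phi_0(m_3)\}$. For small $q$ the continuous function $\Phi_q$ is then not injective, and two functions with different minima have the same moment measure. If $H$ is affine on an interval, take $\psi=m$ on $rB^n$ and $+\infty$ elsewhere. Then $\mu_\psi=\kappa\delta_0$, and $\nu_\psi$ is uniform with mass $n\kappa\Phi_0(m)$, which is constant on that interval.

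\medskip\noindent\emph{Sufficiency under (T1).} Let $\sigma_0=\sigma_1=\sigma$. The support functions of $\psi_i|_R$ are bounded by $CR$ on $\Sigma$. Their measures differ from $\sigma$ by at most $C\int_R^bt^{n-1}w$ in total variation. Hence $|e(\psi_0|_R,\psi_1|_R)|\le C\int_R^bt^nw\to0$ as $R\to b$, and Proposition \ref{rigidity} applies.

\medskip\noindent\emph{Sufficiency under (T2).} Again let $\sigma_0=\sigma_1=\sigma$. Lemma \ref{barrier} provides functions $\psi_{i,\eps}$, with bounded support functions $h_{i,\eps}\le h_i$, and measures $\sigma_i'$. Put
$$\hat h_i=\max\{h_{i,\eps},\min\{h_0,h_1\}\},\qquad f=(h_{0,\eps}-h_1)_+-(h_{1,\eps}-h_0)_+ .$$
Then $f$ is bounded on $\Sigma$ and $\hat h_0=\hat h_1+f$. Let $A$ be the function whose epigraph is $\{X\,;\,X\cdot\xi\le\hat h_0(\xi)\text{ for all }\xi\in\Sigma\}$, and define $B$ from $\hat h_1$ in the same way. We have $\psi_0\le A\le\psi_{0,\eps}$ and $\psi_1\le B\le\psi_{1,\eps}$. Since $\hat h_i$ is lower semi-continuous, at every boundary point of these epigraphs one of the defining inequalities is an equality.

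Suppose that $f(\xi)>0$. Then $\hat h_0(\xi)=h_{0,\eps}(\xi)$, so the face with normal $\xi$ of the epigraph of $\psi_{0,\eps}$ lies in the corresponding face for $A$. Also $\hat h_1(\xi)=h_1(\xi)$, so a boundary point of the epigraph of $B$ whose only normal is $\xi$ lies in the corresponding face for $\psi_1$. Thus on $\{f>0\}$ we have $\sigma_A\ge\sigma-\delta_\eps\sigma_0'$ and $\sigma_B\le\sigma$. The situation on $\{f<0\}$ is symmetric. Since $h_i$ is bounded $\sigma_i'$-almost everywhere,
\begin{equation}\label{sign}
\int f\,d(\sigma_A-\sigma_B)\ge-\delta_\eps\Big(\int f_+\,d\sigma_0'+\int f_-\,d\sigma_1'\Big)\ge-C\delta_\eps,
\end{equation}
with $C$ independent of $\eps$.

Now fix $\eps$ and truncate at a large height $R$. If $\xi$ is the only normal to the epigraph of $A$ at a point of height less than $R$, then $h_{A|_R}(\xi)=\hat h_0(\xi)$, and so $(h_{A|_R}-h_{B|_R})(\xi)\ge f(\xi)$. If $\theta$ is the only normal to $\{A\le R\}$ at $x$, then $x\cdot\theta-qR=\hat h_0(\theta,-q)$ for some $0\le q\le C$. As $h_{B|_R}(\theta,0)-qR\le\hat h_1(\theta,-q)$, we get $(h_{A|_R}-h_{B|_R})(\theta,0)\ge-C\sup_\Sigma|f|$. These last normals carry a mass of at most $CW(R)R^{n-1}$, which tends to zero. The same holds with $A$ and $B$ exchanged, so by (\ref{sign}),
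$$\liminf_{R\to\infty}e(A|_R,B|_R)\ge\int f\,d(\sigma_A-\sigma_B)\ge-C\delta_\eps .$$
Let $\eps\to0$, with $R=R(\eps)$ large enough, and apply Proposition \ref{rigidity}.
\end{proof}

We turn to existence. We solve the discrete problem first, selecting a solution that obeys uniform bounds.

\begin{prop}\label{discrete}
Let $\mu=\sum\mu_i\delta_{y_i}$ be a finitely supported admissible measure, with $\mu_i>0$ and $y_i\ne0$. Write $|\mu|=\sum\mu_i$ and $M=\sum\mu_i|y_i|$. Suppose that $\eta>0$ satisfies
$$|\mu|\ge\eta,\qquad|\mu|+M\le1/\eta,\qquad\int|y\cdot\theta|\,d\mu\ge4\eta\quad(\theta\in S^{n-1}).$$
Then $\mu=\mu_\psi$ for a finite function $\psi\in\cC$ such that
$$-C\le\min\psi\le T_0,\qquad\diam K_t\le Ct\quad(T_0\le t<b).$$
Here $C$ and $T_0\in[1,b)$ depend only on $n,w,\eta$.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{existence}]
An admissible pair corresponds through (\ref{merge}) to a finite measure $\sigma$ on $\Sigma$. Approximate $\sigma$ weakly by finitely supported measures that avoid the pole and the equator. These correspond to measures on $\RR^n\setminus\{0\}$ whose vector first moments $v_k$ tend to $0$. Add an atom of mass $|v_k|$ at $-v_k/|v_k|$ if $v_k\ne0$. For large $k$, Proposition \ref{discrete} applies with a fixed $\eta$. Let $\psi_k$ be the solutions, translated so that they attain their minimum at the origin.

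Fix $T_1\in(T_0,b)$. The level sets of $\psi_k$ satisfy $K_t\subseteq\frac{t-m}{T_1-m}K_{T_1}$ for $t\ge T_1$. Hence $\psi_k(x)\ge c|x|-C$, and by (\ref{mixed}) and (\ref{I}),
$$2\eta\le\int_m^bw(t)S(K_t,[0,\theta])\,dt\le C\,S(K_{T_1},[0,\theta])\qquad(\theta\in S^{n-1}).$$
By Blaschke's selection theorem, along a subsequence $\psi_k\to\psi$ and the sets $K_{T_1}$ converge. All hyperplane projections of their limit have positive volume, so the limit has interior points. Thus $\psi\in\cC$, and $\sigma_\psi=\sigma$ by Lemma \ref{continuity}.

For the last assertion, let $w$ be any weight and let $\psi\in\cC$ be essentially-continuous with $\mu_\psi$ finite and compactly supported. By (\ref{mixed}), $\int w(t)S(K_t,B^n)\,dt=\int|y|\,d\mu_\psi<\infty$. This gives (\ref{I}) if $b<\infty$. If $b=\infty$, then $\psi$ is Lipschitz on $\Omega$, hence finite on $\overline\Omega$, and essential continuity forces $\Omega=\RR^n$. So $K_t\supseteq ctB^n$ for large $t$, and (\ref{I}) follows again.
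\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
For a vector $\vphi=(\vphi_i)$ let $\psi(x)=\max_i(x\cdot y_i-\vphi_i)$, with level sets $K_t(\vphi)$. Define
$$E(\vphi)=\int_{-\infty}^bw(t)\big(|K_t(\vphi)|-|K_t(0)|\big)\,dt-\sum\mu_i\vphi_i .$$
If $|\vphi_i|\le R$ for all $i$, then $K_{t-R}(0)\subseteq K_t(\vphi)\subseteq K_{t+R}(0)$, so the integral converges by (\ref{I}). The volume $|K_t(\vphi)|$ is locally Lipschitz in $\vphi$, with constant $C(1+|t|)^{n-1}$. For all but finitely many $t$ it is $C^1$ near a given $\vphi$, and its $i$-th partial derivative is the area of the $i$-th facet divided by $|y_i|$. Hence $E$ is $C^1$, and
$$\partial_iE(\vphi)=\mu_\psi(\{y_i\})-\mu_i .$$

\noindent\emph{Step 1: a saddle point.} Let $\rho=(|y_i|)$. The derivative of $s\mapsto E(\vphi+s\rho)$ is $P-M$, where $P=\int w(t)S(K_t(\vphi+s\rho),B^n)\,dt$. As $s$ increases, $P$ goes from $0$ to $\infty$, strictly increasing once it is positive. So this convex function of $s$ has a unique minimizer $s(\vphi)$, which is continuous in $\vphi$. Put
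$$G(\vphi)=\min_sE(\vphi+s\rho).$$
The function $G$ is continuous. It is unchanged if we add to $\vphi$ a multiple of $\rho$ or a vector $(z\cdot y_i)$.

We claim that $G$ attains its maximum. Adding $s\rho$ increases $\sum\mu_i\vphi_i$ and decreases $m=\min\psi$. So we may normalize $\vphi$ by $\sum\mu_i\vphi_i=m|\mu|$ and $\psi(0)=m$. Then $\vphi_i+m\ge0$ and $\sum\mu_i(\vphi_i+m)=2m|\mu|$. Therefore $m\ge0$ and $|\vphi_i|\le C_\mu m$, and
$$G(\vphi)\le E(\vphi)\le C_\mu m\int_m^\infty t^{n-1}w(t)\,dt-m|\mu|\longrightarrow-\infty\qquad(m\to\infty).$$
This proves the claim. Choose a maximizer $\vphi$ with $s(\vphi)=0$. For any vector $v$, with $s_\eps=s(\vphi+\eps v)$,
$$E(\vphi)\ge E(\vphi+\eps v+s_\eps\rho)=E(\vphi+s_\eps\rho)+\eps\nabla E(\vphi)\cdot v+o(\eps)\ge E(\vphi)+\eps\nabla E(\vphi)\cdot v+o(\eps).$$
Hence $\nabla E(\vphi)=0$, that is, $\mu_\psi=\mu$. From now on $K_t=K_t(\vphi)$, and constants depend only on $n,w,\eta$.

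\medskip\noindent\emph{Step 2: upper bounds.} Let $T\in(m,b)$ with $T\ge1$. We compare $\vphi$ with
$$\vphi_i'=\vphi_i+T-h_{K_T}(y_i)\ge0 .$$
Fix $s\in\RR$ and write $K_t'=K_t(\vphi'+s\rho)$. By (\ref{mixed}),
\begin{multline*}
E(\vphi'+s\rho)-E(\vphi)\\
=\int w(t)\Big[|K_t'|-|K_t|+S(K_t,K_T+s_-B^n)\Big]dt-T|\mu|-s_+M .
\end{multline*}
Since $K_t'\supseteq K_t\ominus(K_T+s_-B^n)$, the bracket is non-negative by (\ref{steiner}). For $t\le T$ it is at least $|K_t'|+\frac12S(K_t,K_T)$, because $n|K_t|\le S(K_t,K_T)$. Moreover $|K_t'|\ge\kappa s_+^n$ for $t\in[0,1]$, and $cs_+^n-s_+M\ge-C$. Since $G(\vphi')\le E(\vphi)$, we conclude that
\begin{equation}\label{local}
\int_m^Tw(t)S(K_t,K_T)\,dt\le CT .
\end{equation}
Define $T_*\in(m,b)$ by $\int_{T_*}^bw(t)S(K_t,B^n)\,dt=\eta$. If $T\ge T_*$, then $\int_m^Tw(t)S(K_t,[0,\theta])\,dt\ge\eta$ for every unit vector $\theta$. Take $\theta$ parallel to a diameter of $K_T$. Then (\ref{local}) gives $\diam K_T\le CT$ for all $T\ge\max\{T_*,1\}$. If $T_*\ge1$, it follows that $\eta\le C\int_{T_*}^bt^{n-1}w$. By (\ref{I}), we have $T_*\le T_0$ for a constant $T_0\in[1,b)$.

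\medskip\noindent\emph{Step 3: the lower bound.} Suppose that $m=-a<0$. Let $\vphi_i'=\vphi_i-a$, so that $K_t(\vphi')=K_{t-a}$. These sets are contained in $K_t$, so $s\mapsto E(\vphi'+s\rho)$ is non-increasing for $s\le0$. They are non-empty for $t\ge0$, so for $s\ge0$ we have $E(\vphi'+s\rho)\ge E(\vphi')+cs^n-sM$. Hence $E(\vphi')\le G(\vphi')+C\le E(\vphi)+C$, that is,
$$a|\mu|\le C+\int w(t)\big(|K_t|-|K_{t-a}|\big)\,dt .$$
The part of the integral below $T_0$ is bounded, by (\ref{local}). For $t\ge T_0$, the set $K_{t-a}$ contains a translate of $\frac t{t+a}K_t$. Therefore
$$\eta\le\frac Ca+C\int_{T_0}^b\frac{t^n}{t+a}\,w(t)\,dt .$$
The right-hand side tends to $0$ as $a\to\infty$, so $a\le C$.
\end{proof}

\section{A borderline weight}\label{sec5}

We now prove Theorem \ref{borderline}. The level sets of both solutions, suitably rescaled, will pass through the same periodic sequence of polytopes, at different speeds. We begin by constructing that sequence.

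For a polytope $L$ given by distinct half-spaces $x\cdot y_j\le c_j$, let
$$V_j(L)=\cH^{n-1}\big(L\cap\{x\cdot y_j=c_j\}\big)/|y_j| .$$
Attach a \emph{label} $u_j$ to each constraint, which is rescaled along with $y_j$, and set $U(L)=\sum u_jV_j(L)$. We start from a simplex with non-negative labels and $U=1$. A \emph{cut} adds a constraint $x\cdot y\le c$, where $y$ is not an outer facet normal of $L$, and leaves a strictly smaller polytope with non-empty interior. The new label is determined by requiring that $U$ is again $1$. It is non-negative, since the old facets can only shrink. The \emph{profile} of the cut is the function
$$\rho\longmapsto U\big(L\cap\{x\cdot y\le c+\rho\}\big)\qquad(\rho\ge0).$$
A cut is \emph{neutral} if its profile is identically $1$. It is \emph{deficient} if its profile is at most $1$ and it is not neutral.

Since $\sum V_jy_j=0$, adding a linear function $z\cdot y_j$ to all labels does not change $U$. On a simplex, the condition $U=1$ determines the labels of the facets up to such a function. So the profiles of a sequence of cuts that starts from a simplex depend only on its affine geometry.

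A \emph{vertex cut}, which removes exactly one vertex, is neutral. Indeed, the caps are dilates of one pyramid, so $U-1$ is a multiple of a power of the depth, and it vanishes at full depth. A \emph{slide} is the vertex cut of a simplex that replaces a vertex $v$ by the midpoint of an edge $[v,v']$. It shrinks or removes every facet except the one opposite $v$.

\begin{lemma}\label{cuts}
Let $n\ge3$. There is a finite sequence of cuts, one deficient and the others neutral, that leads from a simplex to a simplex in its interior. It ends with a slide of a vertex $v$ towards a vertex $v'$, followed by a slide of a third vertex.
\end{lemma}

\begin{proof}
First let $n=3$. For a vertex $v$ of the tetrahedron, let $z_v$ solve $z_v\cdot y_j=u_j$ for the three facets through $v$. We have $z_v\ne z_{v'}$ for $v\ne v'$, since otherwise $U=0$. Remove $v$ and $v'$ by vertex cuts that pass through the midpoint $o$ of $[v,v']$ and cross the other edges near $v$ and $v'$. The new labels are given by the linear functions $z_v$ and $z_{v'}$, respectively. Four facets now meet at $o$. Their labels are not given by one linear function, as it would have to equal both $z_v$ and $z_{v'}$.

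In suitable coordinates, and after rescaling, the four normals at $o$ are $(\pm1,0,1)$ and $(0,\pm1,1)$. Subtracting a linear function and possibly exchanging two axes, we may take their labels to be $\eps,\eps$ and $-\eps,-\eps$, with $\eps>0$. Make a shallow vertex cut with normal $(0,0,1)$. By symmetry its label is $0$. Now subtract $\eps$ times the first coordinate from all labels. The facets with normals $(1,0,1)$ and $(0,0,1)$ then have label $0$, and the two facets at the ends of their common edge have label $-\eps$.

Cut off this edge with normal $(1,0,2)$, to a small depth $\delta_0$, and let $u$ be the new label. At depth $\delta\le\delta_0$ each end facet loses a triangle, and the new facet is a trapezoid. So
$$U-1=\beta\delta^2+u\,\delta(\alpha_1+\alpha_2\delta),\qquad\beta,\alpha_1>0 .$$
This vanishes at $\delta_0$, so $u<0$. Thus $U-1$ is a quadratic polynomial with zeros $0$ and $\delta_0$ and negative slope at $0$. The cut is deficient.

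Next we show that vertex cuts reduce any $3$-polytope to a tetrahedron. If it has more than four vertices, choose a vertex $v$ of degree $d\le5$ such that the convex hull $L'$ of the others has interior points. Euler's formula provides one; in a pyramid we take a vertex of the base. Cut along a facet plane of $L'$ that strictly separates $v$ from the interior of $L'$. Each vertex in this plane is adjacent to $v$, since it must have an edge that crosses the plane outwards. So the cut removes $v$ and creates at most $d-3$ vertices, all of degree $3$.

If $d=3$ we have reached $L'$. If $d=4$, at most one further cut is needed. If $d=5$ and two vertices were created, removing the first raises the degree of the second to at most $4$, and we can remove it as well. In all cases we reach $L'$, and we continue by induction.

For $n>3$, view the simplex as the join of a tetrahedron with $n-3$ further vertices, and give label $0$ to the facets opposite these vertices. Perform the above cuts with hyperplanes through the further vertices. The other $V_j$ are multiplied by a common constant, so the profiles are the same. Finally, in any dimension, slides move the resulting simplex into the interior of the original one, and we append the two required slides.
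\end{proof}

Let $k_0$ be the number of cuts. An affine map that takes the first simplex onto the last has a fixed point, which we take as the origin. We repeat the cuts periodically by means of this map. The origin is interior to all the resulting polytopes, and we write them as
$$L_k=\{x\,;\,x\cdot y_j\le1\text{ for }-n\le j\le k\}\qquad(k\ge0).$$
In this section constants depend only on this sequence. Set $V_j(L_k)=0$ for $k<j$. The $L_k$ shrink geometrically, so $V_j(L_k)=0$ also for $k>j+C$. Moreover $V_j(L_j)\ge c|L_j|$ and $0\le u_jV_j(L_j)\le1$ for $j\ge0$. For a sequence $d=(d_k)_{k\ge0}$ define
$$(\cT d)_j=\sum_{k\ge j}\frac{V_j(L_k)}{V_j(L_j)}\,d_k\qquad(j\ge0).$$

\begin{lemma}\label{inverse}
The operator $\cT$ has a linear right inverse $\cR$ on summable sequences with the following property. If $(a_j)$ is decreasing and summable and $|e_j|\le a_j$, then $|(\cR e)_j|\le Ca_j$. On this set of sequences $\cR$ is continuous for pointwise convergence.
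\end{lemma}

\begin{proof}
Consider the Markov chain that jumps from $j$ to $k>j$ with probability $p_{jk}=(V_j(L_{k-1})-V_j(L_k))/V_j(L_j)$. With $s_j=\sum_{k\ge j}d_k$, we have $(\cT d)_j=s_j-\sum_kp_{jk}s_k$. Let $G_{jk}$ be the probability that the chain started at $j$ visits $k$. Then $s_j=\sum_kG_{jk}e_k$ solves $\cT d=e$, so we set
$$(\cR e)_j=\sum_{k\ge j}(G_{jk}-G_{j+1,k})e_k .$$
Let $i$ be a multiple of $k_0$. Condition on the path of the chain up to index $i-2$. Its last position is a facet of the simplex $L_{i-2}$. Either cut $i$ shrinks that facet, or cut $i-1$ does; and cut $i$ shrinks facet $i-1$. So the chain visits $i$ with conditional probability at least $c$. Two independent chains started at $j$ and $j+1$ therefore meet at an index whose distance from $j$ has a uniformly exponential tail. Letting them coincide from then on, we get $\sum_k|G_{jk}-G_{j+1,k}|\le C$, and the lemma follows.
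\end{proof}

\begin{proof}[Proof of Theorem \ref{borderline}]
For $p>1$ condition (\ref{I}) holds, and $w^{-1/n}$ is convex, so $H$ is convex. Now let $1<p\le2$ and $a(\tau)=\tau^{-p}$. Fix a large constant $\ell_0$. For a sequence $4\le\tau_0<\tau_1<\cdots$ with gaps at least $\ell_0$, put
$$\psi(x)=\max\Big\{\max_{j\le0}\,(x\cdot y_j+e^{\tau_0}),\ \sup_{j\ge1}\,(x\cdot y_j-e^{\tau_j})\Big\}.$$
Since $|y_j|\le C^{j}$ for $j\ge1$, this is a finite function in $\cC$, with minimum $e^{\tau_0}$. Its moment measure is carried by the points $y_j$. Writing $L(\tau)=e^{-\tau}K_{e^\tau}$, the mass at $y_j$ is
$$\mu_j=\int_{\tau_0}^\infty a(\tau)V_j(L(\tau))\,d\tau .$$
The constraints of $L(\tau)$ have right-hand sides $1-e^{\tau_0-\tau}$ for $j\le0$, and $1+e^{\tau_j-\tau}$ for $j\ge1$.

Let $\tau_k\le\tau\le\tau_{k+1}$. Then $L(\tau)\subseteq2L_k$, and only the constraints with $k-C\le j\le k+1$ matter. Constraint $k+1$ matters only if $\tau_{k+1}-\tau\le C$. The area of the face in a given direction is a locally Lipschitz function of the right-hand sides. By periodicity,
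$$|V_j(L(\tau))-V_j(L_k)|\le C|L_k|\big(e^{\tau_k-\tau}+e^{\tau-\tau_{k+1}}\big).$$
We integrate, using $|a'|\le a/2$. With $d_k=\int_{\tau_k}^{\tau_{k+1}}a$, we obtain
\begin{equation}\label{expansion}
\frac{\mu_j}{V_j(L_j)}=(\cT d)_j+r_j,\qquad|r_j|\le Ca(\tau_j)\qquad(j\ge0).
\end{equation}
The constant does not depend on the gaps.

\medskip\noindent\emph{The first solution.} Take $\tau_k=\tau_0+k\ell$. We shall choose $\ell$ large, then $p$ close to $1$, and then $\tau_0$ large. Write $a_k=a(\tau_k)$ and $s_k=\int_{\tau_k}^\infty a=\tau_ka_k/(p-1)$. We may assume that $\ell a_k/2\le d_k\le\ell a_k$.

If $k\ge1$ and $|\tau-\tau_k|\le\ell/2$, then $U(L(\tau))$ differs from the profile of cut $k$ at $e^{\tau_k-\tau}$ by at most $Ce^{-\ell/2}$. This follows from the same Lipschitz bound. (An earlier constraint with the direction of $y_k$ carries no facet of $L_{k-1}$, so it also contributes at most $Ce^{-\ell/2}$.) By Lemma \ref{cuts}, the mean of $U(L(\tau))$ over $k_0$ consecutive such intervals is at most $1-\gamma/\ell$ for large $\ell$, where $\gamma\in(0,1)$ does not depend on $\ell$. Since $a$ is decreasing and $0\le U\le C$,
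\begin{equation}\label{deficit}
\sum_{j\ge k}u_j\mu_j\le(1-\gamma/\ell)s_k+C\ell a_k\qquad(k\ge0).
\end{equation}

\noindent\emph{The second solution.} Let $Z$ be the set of sequences $e$ with $|e_j|\le\gamma a_j/8$. It is convex, and compact in the product topology. For $e\in Z$ put $d'=d+\cR(r-e)$, so that
\begin{equation}\label{linear}
(\cT d')_j=\frac{\mu_j}{V_j(L_j)}-e_j .
\end{equation}
By Lemma \ref{inverse} we have $|d_k'-d_k|\le Ca_k$, and so $\ell_0a_k\le d_k'\le2\ell a_k$ for large $\ell$. Multiply (\ref{linear}) by $u_jV_j(L_j)$ and sum over $j\ge k$. Since $U(L_i)=1$, the coefficient of $d_i'$ equals $1$ for $i\ge k+C$, and it is non-negative for all $i$. By (\ref{deficit}) and $\sum_{j\ge k}a_j\le2s_k/\ell$,
$$s_k':=\sum_{i\ge k}d_i'\le\Big(1-\frac{3\gamma}{4\ell}\Big)s_k+C\ell a_k\le\Big(1-\frac\gamma{2\ell}\Big)s_k,$$
provided that $\tau_0$ is large.

Define $\tau_k'$ by $\int_{\tau_k'}^\infty a=s_k'$. Then $\tau_k'>\tau_k$, and the gaps of the new sequence are at least $d_k'/a_k\ge\ell_0$. Its remainders in (\ref{expansion}) satisfy
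$$|r_j'|\le Ca(\tau_j')\le C\Big(1-\frac\gamma{2\ell}\Big)^{p/(p-1)}a_j .$$
So $r'\in Z$ if $p$ is close to $1$. Each $r_j'$ depends continuously on finitely many $\tau_k'$, so the map $e\mapsto r'$ is continuous. By the Schauder-Tychonoff theorem it has a fixed point. For that point, (\ref{expansion}) and (\ref{linear}) give $\mu_j'=\mu_j$ for all $j\ge0$. Both measures are centered and $y_{-n},\ldots,y_{-1}$ are linearly independent, so the remaining masses agree too. The two functions have different minima, since $\tau_0'>\tau_0$.
\end{proof}

\section{The problem with two functions}\label{sec6}

If $u=F(\psi)$, then $s_2(\psi)\nabla\psi=\nabla u$ and $s_1(\psi)=w(u)$, where $w=s_1\circ F^{-1}$. So the problem differs from the previous one in that convexity is required of $F^{-1}(u)$ and not of $u$.

\begin{proof}[Proof of Theorem \ref{two}]
Suppose that the two conditions hold. Then $F$ is concave and maps $\RR$ onto an interval $(-\infty,b)$, and $w$ satisfies (\ref{I}). By Theorem \ref{existence}, an admissible $\mu$ is the $w$-moment measure of an essentially-continuous convex $u$. Set $\psi=F^{-1}(u)$ on $\{u<b\}$ and $\psi=+\infty$ elsewhere. This function is convex and essentially-continuous, and it represents $\mu$.

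Suppose in addition that $s_2(t_1)>s_2(t_2)$ for some $t_1<t_2$. Let $\tilde\psi$ be the radial function whose level set at height $t\ge t_1$ has radius $\int_{t_1}^t\min\{s_2,s_2(t_2)\}$. It is convex and continuous as a map into $\RR\cup\{+\infty\}$. By the integral condition, the measure it represents has finite mass and finite first moments, and so it is admissible. But $F(\tilde\psi)$ is not convex, since $\tilde\psi$ is affine on rays up to height $t_2$. So the representation of this measure constructed above is not a translate of $\tilde\psi$.

Conversely, suppose that every admissible measure is represented. Let $y_0,\ldots,y_n$ be spanning vectors with sum zero, let $L=\{x\,;\,\max_ix\cdot y_i\le1\}$, and let $\psi$ represent $\lambda\sum\delta_{y_i}$. Then $s_2(\psi)\nabla\psi\in\{y_0,\ldots,y_n\}$ almost everywhere in $\Omega$, so $|K_m|=0$. By essential continuity and the proof of Lemma \ref{levels}, for almost every $t>m$ the set $K_t$ is a simplex with normals $y_i$, and $\partial_th_{K_t}(y_i)=s_2(t)$. Hence, after a translation,
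$$K_t=(F(t)-F(m))L\qquad(t\ge m).$$
The convexity of $\psi$ forces $s_2$ to be non-increasing on $[m,\infty)$. The total mass is
$$(n+1)\lambda=n|L|\int_m^\infty\big(F(t)-F(m)\big)^{n-1}s_1(t)s_2(t)\,dt .$$
Its finiteness gives the integral condition. The right-hand side is then finite for every $m$, and decreasing in $m$. So $m\to-\infty$ as $\lambda\to\infty$, and $s_2$ is non-increasing on $\RR$.
\end{proof}

\end{document}
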